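\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cl}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\smallskip}

\begin{document}

\title[Critical metrics for two Steklov eigenvalues]{Classification of the critical metrics for the first two Steklov eigenvalues on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the metrics on the disk that are critical for some monotone combination of the first two Steklov eigenvalues. There is exactly one for each value $q$ of the ratio of these eigenvalues. It comes from an ellipse if $q\leq 3$, and from an embedded non planar free boundary minimal disk in a spheroid if $q>3$. Each of them is the unique global optimizer for its ratio, and this determines the range of the pair of eigenvalues. We also prove that every embedded free boundary minimal disk in a prolate spheroid has a plane of symmetry, and that a conjecture of Petrides on these spheroids is true for embedded disks and false for immersed ones.
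\end{abstract}

\maketitle

Let $\D$ be the closed unit disk. A \emph{weight} is a smooth positive function $\beta$ on $\Sp^1$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1(\beta)\leq\sigma_2(\beta)\leq\cdots$ are those of the problem
$$\Delta u=0 \text{ in } \D,\qquad \partial_r u=\sigma\beta u \text{ on } \Sp^1,$$
and we set $\bar\sigma_k(\beta)=\sigma_k(\beta)\int_{\Sp^1}\beta\, d\theta$. Two weights are \emph{equivalent} if the measures $\beta d\theta$ differ by a constant factor and a conformal or anticonformal automorphism of $\D$. By uniformization, this setting covers all Riemannian metrics on the disk.

Given a $\mathcal C^1$ function $f$ on $(0,+\infty)^2$ with negative partial derivatives, we are interested in the minimization of
$$E_f(\beta)=f(\bar\sigma_1(\beta),\bar\sigma_2(\beta)).$$
The classical inequalities are $\bar\sigma_1\leq2\pi$, due to Weinstock \cite{We}, and $\bar\sigma_1\bar\sigma_2\leq4\pi^2$, due to Hersch, Payne and Schiffer \cite{HPS}. Two families of functionals were studied more recently.
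\begin{itemize}
\item $h_t^+=\bar\sigma_1^{-1}+t\bar\sigma_2^{-1}$. The Euclidean disk is the minimizer for $t\leq1$ \cite{HP}. For $t>3$, Petrides \cite{P1,P3} proved that minimizers come from non planar minimal disks, and he conjectured that an ellipse is the only minimizer for $1\leq t\leq3$.
\item $h_t^-=(\bar\sigma_1+t\bar\sigma_2)^{-1}$. Minimizers exist, and they come from non planar minimal disks when $t$ is large \cite{P1}.
\end{itemize}
The link with minimal surfaces is given by the following known results.

\begin{theo}[\cite{P1,P2,PT}]\label{theo:known}
\emph{(1)} If $\beta$ is a critical point of $E_f$, for instance a minimizer, there are eigenfunctions $\phi_1,\dots,\phi_n$ with eigenvalues $\alpha_i\in\{\sigma_1(\beta),\sigma_2(\beta)\}$ such that $\sum_i\alpha_i\phi_i^2=1$ on $\Sp^1$.

\emph{(2)} For $s,t>0$, the functional $\bar\sigma_1^{-s}+t\bar\sigma_2^{-s}$ has a minimizer among weights.
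\end{theo}

For $q\geq1$ we set $A=A_q=\mathrm{diag}(1,q,q)$ and
$$\E_q=\{\langle AX,X\rangle\leq1\}=\{x^2+qy^2+qz^2\leq1\}.$$
A \emph{free boundary disk} in $\E_q$ is a non constant harmonic map $X:\D\to\R^3$, smooth up to the boundary, such that
\begin{equation}\label{eq:fb}
\langle AX,X\rangle=1\quad\text{and}\quad\partial_rX=\beta AX\quad\text{on }\Sp^1
\end{equation}
for some function $\beta$. Then $\beta$ is a weight and $X$ is a possibly branched free boundary minimal immersion. We call $X$ a \emph{critical disk} if $\sigma_1(\beta)=1$ and $\sigma_2(\beta)=q$. Two disks are \emph{congruent} if they differ by a conformal or anticonformal automorphism of $\D$ and an isometry of $\E_q$.

By a theorem of Jammes \cite{Ja}, the multiplicities of $\sigma_1$ and $\sigma_2$ on the disk are at most $2$. Theorem \ref{theo:known} therefore implies that \emph{every critical point of any $E_f$ is, up to a constant factor, the weight of a critical disk in $\E_q$, with $q=\sigma_2/\sigma_1$}.

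The planar critical disks are classified in \cite{P1,P3}: they are the ellipses $\{x^2+qy^2\leq1,\ z=0\}$ with $q\leq3$. The non planar ones are not explicit. They were obtained as minimizers, for values of $q$ that were not known, and their number was not controlled. Our main result completes the classification.

\begin{theo}\label{theo:main}
For every $q\geq1$ there is exactly one critical disk $X_q$ in $\E_q$, up to congruence.
\begin{itemize}
\item[(1)] If $q\leq3$, $X_q$ is a conformal parametrization of the ellipse.
\item[(2)] If $q>3$, $X_q$ is a non planar embedding. Its image is invariant under $x\mapsto-x$ and $y\mapsto-y$, it has Morse index $2$, and its only Jacobi fields come from the rotations of $\E_q$.
\end{itemize}
The maps $X_q$ can be chosen continuous in $q\geq1$ and analytic in $q>3$.
\end{theo}

We denote by $\beta_q$ the weight of $X_q$, and by $\ell(q)$ twice the area of $X_q$. Thus $\ell(q)=2\pi/\sqrt q$ for $q\leq3$. It turns out that every critical metric is a global optimizer.

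\begin{theo}\label{theo:range}
For every weight $\beta$, setting $q=\sigma_2(\beta)/\sigma_1(\beta)$, we have
\begin{equation}\label{eq:sharp}
\bar\sigma_1(\beta)\leq\ell(q),
\end{equation}
with equality if and only if $\beta$ is equivalent to $\beta_q$. The set of all the pairs $(\bar\sigma_1(\beta),\bar\sigma_2(\beta))$ is exactly
$$\{(s,qs)\ ;\ q\geq1,\ 0<s\leq\ell(q)\}.$$
The function $\ell$ is $\mathcal C^1$ and decreasing, $q\ell(q)$ is increasing, and $q\ell(q)^2$ is decreasing for $q\geq3$, all strictly.
\end{theo}

Hence every isoperimetric inequality between $\bar\sigma_1$ and $\bar\sigma_2$ on the disk follows from \eqref{eq:sharp}.

\begin{cor}\label{cor:HP}
For every $f$, the infimum of $E_f$ is $\inf_{q\geq1}f(\ell(q),q\ell(q))$, and the minimizers are, up to equivalence, the weights $\beta_q$ at which this infimum is attained. For $1\leq t\leq3$, the minimum of $h_t^+$ is $\sqrt t/\pi$ and $\beta_t$ is the only minimizer.
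\end{cor}

The last assertion is the first conjecture of \cite{P3}. The constant is printed there as $\sqrt t/2\pi$, but the case $t=1$ shows that $\sqrt t/\pi$ is meant. This value also follows from \cite{HPS}.

\medskip

In the second part of the paper we drop the spectral assumption. Nitsche \cite{Ni} proved that the free boundary minimal disks in the ball are planar. Non planar embedded ones exist in elongated ellipsoids, by \cite{P1} and by the min-max constructions of Haslhofer and Ketover \cite{HK} and Schulz \cite{Sc}, which cover $\E_q$ for $q\geq4$. The second conjecture of \cite{P3} states that $\E_q$ contains a non planar immersed free boundary minimal disk if and only if $q>3$. Theorem \ref{theo:main} proves the ``if'' part. The converse depends on embeddedness.

\begin{theo}\label{theo:embedded}
Let $q>1$ and let $\Sigma$ be a non planar embedded free boundary minimal disk in $\E_q$. Then $\Sigma$ is symmetric with respect to a plane containing the $x$-axis, and $q>3$.
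\end{theo}

\begin{prop}\label{prop:immersed}
For some values of $q$ arbitrarily close to $\frac32$, $\E_q$ contains a non planar immersed free boundary minimal disk.
\end{prop}

We have no closed formula for $\ell(q)$ when $q>3$. We do not prove that $h_t^+$ selects a single value of $q$ when $t>3$, and we do not classify all the embedded disks in $\E_q$ when $q>3$.

The key to Theorem \ref{theo:main} is a dimension count. The spectral assumption leaves room for at most six non positive directions of the energy at a non planar critical disk. The symmetries give four null directions and the area gives two negative ones, so the disk is nondegenerate. It can then be continued in $q$ until it becomes planar.

Bounds on the energy index by the spectral index appear in the work of Karpukhin \cite{Ka}, and the comparison of energy and area that we use goes back to \cite{EM,FS}. For bifurcation of minimal spheres in ellipsoids, and of minimal annuli from coverings, see \cite{BP} and \cite{HR}. The proof of Theorem \ref{theo:embedded} starts from a version of the two-piece property of Ros \cite{Ro} and Lima and Menezes \cite{LM}, which we obtain from a two-point function in the spirit of \cite{Br}. It continues with a variant of Alexandrov's reflection method and a comparison with catenoids.

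Section \ref{sec1} contains the nondegeneracy result. Theorem \ref{theo:main} is proved in Section \ref{sec2}, and Theorem \ref{theo:range} and its corollary in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} deal with embedded and immersed disks.

\section{Nondegeneracy of critical disks}\label{sec1}

We write $\zeta=re^{i\theta}$, $\partial=\partial_\zeta$, $X=(x,w)$ with $w=y+iz$, and $\oint$ for the integral over $\Sp^1$ with respect to $d\theta$. The unit normal of an immersion is $N=(N_1,N_2,N_3)$ and its second fundamental form is $II$.

Let $X$ be a free boundary disk. Writing $X'=X(e^{i\theta'})$, we have on $\Sp^1$
$$\partial_rX=\frac1\pi\,\mathrm{p.v.}\int\frac{X-X'}{|e^{i\theta}-e^{i\theta'}|^{2}}\,d\theta'.$$
Taking the scalar product with $AX$ gives
\begin{equation}\label{eq:beta}
\beta\,|AX|^2=\frac1{2\pi}\int_0^{2\pi}\frac{\langle A(X-X'),X-X'\rangle}{|e^{i\theta}-e^{i\theta'}|^2}\,d\theta'>0.
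\end{equation}
If $u$ and $\tilde u$ are eigenfunctions with the same eigenvalue $\sigma$, the imaginary part of $4\zeta^2\partial u\,\partial\tilde u$ on $\Sp^1$ is $-\sigma\beta\,\partial_\theta(u\tilde u)$. A holomorphic function which is real on $\Sp^1$ and vanishes at $0$ is zero. Hence, for a symmetric matrix $M$ commuting with $A$,
\begin{equation}\label{eq:hopf}
\langle AMX,X\rangle\text{ is constant on }\Sp^1\quad\Longrightarrow\quad\langle M\partial X,\partial X\rangle=0\text{ in }\D,
\end{equation}
where the scalar product is extended bilinearly. For $M=I$, this says that $X$ is conformal. By Lewy's theorem (see \cite{Le,DHKW}), $X$ extends analytically across $\Sp^1$, even if it is only assumed to be $\mathcal C^{1,\alpha}$.

We recall Courant's theorem, that a $k$-th eigenfunction has at most $k+1$ nodal domains, and two other standard facts.

\begin{lem}\label{lem:nodal}
Let $u$ be a non constant eigenfunction of an analytic weight.
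\begin{itemize}
\item[(1)] If $u$ and $\nabla u$ vanish at a point, then $u$ has at least three nodal domains, and at least four if the point is interior.
\item[(2)] If $u$ has exactly $2m$ zeros on $\Sp^1$, all simple, then $\partial u$ has $m-1$ zeros in $\D$, counted with multiplicity.
\item[(3)] If $u$ has two nodal domains, it has two zeros on $\Sp^1$ and no critical point in $\D$.
\end{itemize}
\end{lem}

\begin{proof}
In (1), the leading term of $u$ is a harmonic polynomial of degree at least $2$, which satisfies the Neumann condition if the point is on $\Sp^1$. It has at least three sectors of alternating signs, and at least four at an interior point. Two sectors cannot lie in the same nodal domain, since they would enclose a sector of the opposite sign, against the maximum principle.

In (2), $2\zeta\partial u=\sigma\beta u-i\partial_\theta u$ crosses the imaginary axis $2m$ times along $\Sp^1$, always counterclockwise. Its winding number is $m$.

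In (3), the nodal set is a disjoint union of arcs transverse to $\Sp^1$ by (1). There is only one arc, and (2) applies.
\end{proof}

\begin{lem}\label{lem:cross}
Let $S$ and $S'$ be two pieces of embedded minimal surfaces through a point $P\in\E_q$, which do not coincide near $P$. If $P\in\partial\E_q$, assume that both are orthogonal to $\partial\E_q$ at $P$. Let $\delta$ be the restriction to $S$ of a defining function of $S'$. Then the leading term of $\delta$ at $P$, in conformal coordinates, is a harmonic homogeneous polynomial, and $\delta$ takes both signs on $S\cap\E_q$ in every neighborhood of $P$.
\end{lem}

\begin{proof}
If $S$ and $S'$ are transverse, the leading term is linear. When $P\in\partial\E_q$ it vanishes on the normal to $\partial\E_q$, so that it changes sign along $S\cap\partial\E_q$.

If they are tangent, they are graphs over the tangent plane. The difference of the two functions solves a linear elliptic equation whose principal part at $P$ is the Laplacian. The leading term is then harmonic of degree at least $2$, and it changes sign in every half-plane.
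\end{proof}

Let us recall the spectrum of the ellipse, computed in \cite[Section 1]{P3}. A conformal map from $\D$ onto $\{x^2+qy^2\leq1\}$ is a free boundary disk. For its weight, the functions $x$, $y$ and $p=x^2-y^2-\frac{q-1}{2q}$ are eigenfunctions with eigenvalues
\begin{equation}\label{eq:ellipse}
1,\qquad q,\qquad \frac{4q}{q+1}.
\end{equation}
For $q>1$, all the other non zero eigenvalues are larger than $\frac{4q}{q+1}$. So the ellipse is critical if and only if $q\leq3$. Among critical ellipses, $\sigma_2=\sigma_3$ only for $q=3$.

\begin{lem}\label{lem:basic}
A critical disk is an immersion. If it is planar, it is congruent to the ellipse. If it is not planar, then $q>1$ and $\sigma_1<\sigma_2=\sigma_3<\sigma_4$.
\end{lem}

\begin{proof}
If $q=1$, the multiplicity bound lets us assume that $z=0$ and $x\not\equiv0$. Let $q>1$. Then $w\not\equiv0$, as $X$ is not constant.

Suppose that $x\equiv0$. Then $w$ is a holomorphic or antiholomorphic proper map onto a round disk. If it has a critical point, which must be interior, some non zero combination of $y$ and $z$ vanishes there to second order. This contradicts Lemma \ref{lem:nodal} and Courant's theorem. So $w$ is a diffeomorphism, $\beta$ is equivalent to a constant, and $q=1$, a contradiction.

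In all cases $x$ is a first eigenfunction. It has no critical point, so that the conformal map $X$ is an immersion. For $q>1$ the functions $1$ and $x$ are orthogonal to each other and to $y,z$. Hence, if $X$ is planar, we may rotate it so that $z=0$. Then $(x,y)$ is a proper conformal local diffeomorphism onto the ellipse, hence a diffeomorphism. If $X$ is not planar, $y$ and $z$ are independent, and the multiplicity bound gives the last assertion.
\end{proof}

The Hessian of $\frac12\int_\D|\nabla X|^2$, among maps sending $\Sp^1$ into $\partial\E_q$, is the restriction of
$$Q(V)=\int_\D|\nabla V|^2-\oint\beta\,\langle AV,V\rangle$$
to the space
$$\mathcal T=\{V\in H^1(\D,\R^3)\ ;\ \langle V,AX\rangle=0\text{ on }\Sp^1\}.$$
The group $G=\mathrm{Aut}(\D)\times SO(2)$ acts by reparametrization and by rotation of $w$. Its infinitesimal action on $X$ gives a subspace $\mathcal G$ of the kernel of $Q_{|\mathcal T}$.

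For a critical disk, $\mathcal G$ has dimension $4$. Indeed, reparametrizations give three independent tangent fields. The rotation field $(0,iw)$ is not everywhere tangent, for otherwise $x$ would be constant on $\Sp^1$.

\begin{prop}\label{prop:nondeg}
\emph{(1)} If $X$ is a non planar critical disk, the kernel of $Q_{|\mathcal T}$ is $\mathcal G$. As a minimal surface, $X$ has index $2$ and nullity $1$.

\emph{(2)} If $X$ is the ellipse with $q=3$, the kernel of $Q_{|\mathcal T}$ is $\mathcal G\oplus\R\,(0,0,p)$.
\end{prop}

\begin{proof}
Let $X$ be a non planar critical disk.

\step{1}{A subspace of $\mathcal T$ on which $Q\leq0$ has dimension at most $6$.}

On $H^1(\D,\R^3)$, $Q$ is the sum of three scalar Steklov forms. The eigenfunctions with eigenvalue less than $1$ are the constants, and those with eigenvalue less than $q$ are spanned by $1$ and $x$. So we consider the $5$-dimensional space
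$$\mathcal N=\R\times\mathrm{span}(1,x)\times\mathrm{span}(1,x).$$
On the orthogonal complement of $\mathcal N$ for $L^2(\beta d\theta)$, we have $Q\geq0$. By Lemma \ref{lem:basic}, equality holds only for the fields $MX$, where $M$ is a matrix commuting with $A$.

It remains to prove that such a field belongs to $\mathcal T$ only if $M$ is antisymmetric, since these matrices form a line. Let $\mathrm{diag}(a,M')$ be the symmetric part of $M$, where $M'$ is a $2\times2$ matrix. If $MX\in\mathcal T$, then \eqref{eq:hopf} and the conformality of $X$ give
$$\langle(M'-aI)(\partial y,\partial z),(\partial y,\partial z)\rangle=0.$$
If $M'\neq aI$, the point $[\partial y:\partial z]$ of $\mathbb{CP}^1$ is constant. Then $[\partial x:\partial y:\partial z]$ is constant by conformality, and $X$ is planar. Hence $M'=aI$, and $MX\in\mathcal T$ reads $a=0$.

\step{2}{$Q$ is negative definite on a $2$-dimensional subspace of $\mathcal T$.}

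The length element of the boundary is $\beta|AX|d\theta$, and the second fundamental form of $\partial\E_q$ is $A/|AX|$. So the second variation of the area in the direction $uN$ is
$$\mathcal J(u)=\int\left(|\nabla u|^2-|II|^2u^2\right)dA-\oint\beta\,\langle AN,N\rangle u^2.$$
For $u=a+bx$, we have $\int|\nabla u|^2-\oint\beta u^2=-a^2\oint\beta\leq0$. Moreover $\langle AN,N\rangle\geq1$, and $II$ has isolated zeros. Thus $\mathcal J$ is negative definite on $\mathrm{span}(1,x)$.

Given a smooth function $u$, we look for $V_u=uN+\xi\,\partial X+\bar\xi\,\bar\partial X$ such that
$$\langle\partial V_u,\partial X\rangle=-u\langle N,\partial^2X\rangle+\partial\bar\xi\,|\partial X|^2=0.$$
Since $X$ is an immersion, this prescribes $\bar\partial\xi$ as a smooth function. Adding to a solution $\zeta$ times a suitable holomorphic function, we also obtain $\mathrm{Re}(\bar\zeta\xi)=0$ on $\Sp^1$. Then $V_u\in\mathcal T$, and $V_u$ depends linearly on $u$.

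The difference between the energy and the area is quadratic in $\langle\partial X,\partial X\rangle$, whose first variation along $V_u$ vanishes. Therefore $Q(V_u)=\mathcal J(u)$, and Step 2 follows.

\step{3}{Conclusion.}

The form $Q$ is non positive on the direct sum of the plane of Step 2 and the kernel of $Q_{|\mathcal T}$. By Step 1 this kernel has dimension at most $4$, so that it equals $\mathcal G$.

In the same way, a space on which $\mathcal J\leq0$ lifts by $u\mapsto V_u$, and we can add to it the three tangent fields of $\mathcal G$. So it has dimension at most $3$. Since $\mathcal J$ has two negative directions and the Jacobi field of rotations, (1) is proved.

For (2), the third component of $V$ is unconstrained and decoupled from the others. It contributes $\mathrm{span}(y,p)$ to the kernel, where $y$ corresponds to rotations. On the first two components we argue as in Step 1. There are now $1+2$ negative directions, and the null fields are $(ax,by+cp)$. On the boundary,
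$$x=\cos t,\qquad \sqrt3\,y=\sin t,\qquad p=\tfrac23\cos2t.$$
So the constraint $ax^2+3y(by+cp)=0$ implies $a=b=c=0$. The kernel on these two components has thus dimension at most $3$, and it consists of the reparametrizations.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec2}

By Lemma \ref{lem:basic}, we have to count the non planar critical disks. Let $\nu(q)$ be the number of their congruence classes in $\E_q$. We say that a disk is \emph{centered} if $\oint\beta e^{i\theta}=0$. By Hersch's lemma, every disk has a centered reparametrization.

\begin{cl}\label{cl:compact}
Let $X_k$ be centered non planar critical disks in $\E_{q_k}$, with $q_k\to q<+\infty$. Then $q>1$, and a subsequence converges in $\mathcal C^{1,1/2}$ to a critical disk in $\E_q$. If the limit is planar, then $q=3$.
\end{cl}

\begin{proof}
We drop the index $k$, and the constants $c,C$ do not depend on it. Let $K=\max\beta$. By conformality, $|\partial_\theta X|=\beta|AX|\leq CK$. The quotient
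$$D(\theta,h)=\frac{X(e^{i(\theta+h)})-X(e^{i\theta})}{|e^{ih}-1|},\qquad |h|\leq\pi,$$
therefore satisfies
$$|D|\leq C\min\left(K,\frac1{|h|}\right),\qquad|D(\theta,h)-D(\theta',h)|\leq CK\left(\frac{|\theta-\theta'|}{|h|}\right)^{3/4}.$$
Inserting these bounds in \eqref{eq:beta}, we get
\begin{equation}\label{eq:holder}
|\beta(\theta)-\beta(\theta')|\leq CK\,(K|\theta-\theta'|)^{3/4}.
\end{equation}

Suppose that $K\to+\infty$ along a subsequence. By \eqref{eq:holder}, $\beta\geq K/2$ on an arc of length $c/K$. This arc has mass at least $c/2$ and shrinks to a point. As the disk is centered, the opposite half-circle has mass at least $c/4$. A logarithmic cut-off function around the arc then has energy tending to $0$, while its variance for $\beta d\theta$ is bounded below. This contradicts $\sigma_1=1$.

So $K$ is bounded. By \eqref{eq:holder} and the Schauder estimates, $X$ is bounded in $\mathcal C^{1,3/4}$, and a subsequence converges in $\mathcal C^{1,1/2}$. The limit is not constant, since $\oint\beta X=0$ puts the origin in the convex hull of $X(\Sp^1)$. It is a free boundary disk, and the weights converge uniformly to its weight. This weight thus satisfies $\sigma_1=1$ and $\sigma_2=\sigma_3=q$. The multiplicity bound excludes $q=1$. The last assertion follows from Lemma \ref{lem:basic} and \eqref{eq:ellipse}.
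\end{proof}

We now fix the functional setting. We identify $X$ with the boundary values $U$ of $A_q^{1/2}X$. Free boundary disks become the non constant critical points of
\begin{equation}\label{eq:functional}
\mathcal F_q(U)=\frac12\int_\D|\nabla U_1|^2+\frac1{2q}\int_\D\left(|\nabla U_2|^2+|\nabla U_3|^2\right)
\end{equation}
on the fixed manifold $\mathcal C^{1,1/2}(\Sp^1,\Sp^2)$, where maps are extended harmonically. The $L^2$-gradient of $\mathcal F_q$ takes values in $\mathcal C^{0,1/2}$ and is analytic in $(q,U)$. At a critical point, its linearization is a symmetric elliptic operator of order one with quadratic form $Q$. So it is Fredholm of index $0$.

Let $U_0$ be a critical disk, and let $V_1,\dots,V_4$ be a basis of the infinitesimal action of $G$ on $U_0$. We use the slice
$$\mathcal S=\Big\{U\ ;\ \oint\langle U,V_j\rangle=0\text{ for }1\leq j\leq4\Big\}.$$
Near $U_0$ it is transverse to the orbits of $G$. Hence every map close to $U_0$ is sent into $\mathcal S$ by a unique element of $G$ close to the identity. Since $\mathcal F_q$ is $G$-invariant, the critical points of its restriction to $\mathcal S$ close to $U_0$ are critical points of $\mathcal F_q$.

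\step{1}{$\nu(q)=0$ for $q\leq3$, and $\nu$ is constant on $(3,+\infty)$.}

Let $U_0$ be a non planar critical disk in $\E_{q_0}$. By Proposition \ref{prop:nondeg} and the implicit function theorem, for $q$ close to $q_0$ the slice contains exactly one free boundary disk close to $U_0$. This disk is not planar, and its coordinates are eigenfunctions with eigenvalues $1,q,q$. Since $\sigma_1<\sigma_2=\sigma_3<\sigma_4$ at $U_0$, the continuity of eigenvalues shows that it is a critical disk.

Together with Claim \ref{cl:compact}, this shows that $\nu$ is finite and locally constant on $(1,3)$ and on $(3,+\infty)$. Note that two non congruent disks have non congruent continuations. Indeed, the automorphisms relating weights which are bounded above and below stay in a compact set.

By Claim \ref{cl:compact}, $\nu=0$ near $q=1$, hence on $(1,3)$. Finally $\nu(3)=0$, since a non planar critical disk in $\E_3$ could be continued to $q<3$.

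\step{2}{$\nu(q)=1$ for $q>3$.}

Let $U_0$ be the ellipse with $q=3$, parametrized so that
\begin{equation}\label{eq:sym}
U(\bar\zeta)=(U_1,-U_2,U_3)(\zeta),\qquad U(-\bar\zeta)=(-U_1,U_2,U_3)(\zeta).
\end{equation}
No non zero combination of the $V_j$ satisfies \eqref{eq:sym}, and all the maps satisfying \eqref{eq:sym} belong to $\mathcal S$. In particular, the ellipses with $q$ close to $3$ form a smooth branch of critical points in $\mathcal S$.

By Proposition \ref{prop:nondeg}, the kernel of the Hessian on $\mathcal S$ at $U_0$ is one-dimensional and corresponds to $(0,0,p)$. Along the branch of ellipses, \eqref{eq:ellipse} gives
$$Q(0,0,p)=\left(\frac{4q}{q+1}-q\right)\oint\beta p^2,$$
and this has a simple zero at $q=3$. The theorem of Crandall and Rabinowitz \cite{CR} applies. Near $(3,U_0)$, the critical points in $\mathcal S$ are the ellipses and the points of a single curve $(q(\eps),U(\eps))$, with
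$$q(0)=3,\qquad U(\eps)=U_0+\eps(0,0,p)+o(\eps).$$
The same theorem applies within the class \eqref{eq:sym}, so that this curve satisfies \eqref{eq:sym}. The reflection $z\mapsto-z$ preserves $\mathcal S$ and exchanges the two halves of the curve.

For small $\eps\neq0$, $U(\eps)$ is not planar. It is a critical disk by continuity of eigenvalues, because $\sigma_1<\sigma_2=\sigma_3<\sigma_4$ at $U_0$. By Step 1, $q(\eps)>3$. The local uniqueness of Step 1 also shows that $q(\eps)$ is locally injective for $\eps>0$, hence strictly increasing.

Now let $q\to3$ with $q>3$. By Claim \ref{cl:compact} and $\nu(3)=0$, all the non planar critical disks converge to $U_0$ up to congruence. They are thus congruent to some $U(\eps)$ with $\eps>0$. So $\nu(q)=1$ for $q$ close to $3$, and then for all $q>3$.

\step{3}{Symmetry and embeddedness.}

We continue the curve $U(\eps)$, $\eps>0$, within the class \eqref{eq:sym}. In this class the Hessian is invertible, by Proposition \ref{prop:nondeg}, and all the disks are centered. The analytic implicit function theorem and Claim \ref{cl:compact} give an analytic family $X_q$ satisfying \eqref{eq:sym} for all $q>3$.

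The set of $q>3$ for which $X_q$ is an embedding is open. It contains the values close to $3$. Let us prove that it is closed.

Let $X$ be an immersion of our family which is a limit of embeddings, and let $X(P)=X(P')$ with $P\neq P'$. If the two sheets did not coincide near this point, they would cross by Lemma \ref{lem:cross}, and the nearby disks would not be embedded. So $X(\D)$ is a compact embedded surface and $X$ is a covering of it. Since $\chi(\D)=1$, this covering has one sheet.

The index and the nullity are given by Proposition \ref{prop:nondeg}. This ends the proof of Theorem \ref{theo:main}. \qed

\section{Sharp inequalities}\label{sec3}

\begin{proof}[Proof of Theorem \ref{theo:range}]
By \eqref{eq:fb}, $\ell(q)=\int_\D|\nabla X_q|^2=\oint\beta_q$. Hence
$$(\bar\sigma_1(\beta_q),\bar\sigma_2(\beta_q))=(\ell(q),q\ell(q)).$$

\step{1}{Monotonicity.}

Since $\ell(q)/2$ is a critical value of \eqref{eq:functional}, for $q\neq3$ we have
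$$\ell'=-\frac1q\int_\D|\nabla w|^2=-\oint\beta_q|w|^2<0,\qquad(q\ell)'=\oint\beta_q\,x^2>0.$$
These expressions are continuous at $q=3$, so that $\ell$ is $\mathcal C^1$. For the induced metric, $|\nabla x|^2=1-N_1^2$ and $|\nabla w|^2=1+N_1^2$. Therefore
$$(q\ell^2)'=\ell\int\left(|\nabla x|^2-|\nabla w|^2\right)dA=-2\ell\int N_1^2\,dA.$$
This is negative for $q>3$, as the Gauss map of a non planar minimal surface is open. In particular $\ell(q)\leq2\pi/\sqrt q$, with equality only for $q\leq3$.

\step{2}{The inequality and its equality case.}

Suppose that a weight has $(\bar\sigma_1,\bar\sigma_2)=(a,q_0a)$ with $a>\ell(q_0)$. By Theorem \ref{theo:known}, the functional
$$(a/\bar\sigma_1)^s+(q_0a/\bar\sigma_2)^s$$
has a minimizer for every $s>0$. By Theorem \ref{theo:main}, this minimizer is equivalent to some $\beta_q$. The minimum is at most $2$, so that for large $s$
$$\ell(q)\geq2^{-1/s}a>\ell(q_0),\qquad q\ell(q)\geq2^{-1/s}q_0a>q_0\ell(q_0).$$
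By Step 1, the first inequality gives $q<q_0$ and the second gives $q>q_0$. This proves \eqref{eq:sharp}.

We extend $\ell$ by $2\pi/\sqrt q$ for $q<1$ and set $f(a,b)=-a/\ell(b/a)$. This function is $\mathcal C^1$, with negative partial derivatives by Step 1. A weight that realizes equality in \eqref{eq:sharp} minimizes $E_f$. By Theorems \ref{theo:known} and \ref{theo:main}, it is equivalent to $\beta_q$.

\step{3}{The range.}

In this step all the weights have mass $1$, and we use the coordinates $(q,s)=(\sigma_2/\sigma_1,\bar\sigma_1)$.

An analytic weight which is invariant under the rotation of angle $2\pi/3$ has $q=1$. Otherwise its first eigenfunction would be invariant and would have a critical point at $0$, against Lemma \ref{lem:nodal}. Among these weights are the constant and the multiples of $e^{\kappa\cos3\theta}$. The latter concentrate at three points as $\kappa\to+\infty$, so that $s\to0$. All the points $(1,s)$ with $0<s\leq2\pi$ are therefore attained.

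Let $q_0>1$ and $0<s_0<\ell(q_0)$. We choose $q_1>q_0$ with $\ell(q_1)<s_0/2$, and an invariant weight $\beta_*$ as above with $s<s_0/2$. Consider the loop formed by
\begin{itemize}
\item the weights $\beta_q$ for $1\leq q\leq q_1$, along which $s=\ell(q)$;
\item the segment from $\beta_{q_1}$ to $\beta_*$;
\item the segment from $\beta_*$ to the constant weight, along which $q=1$.
\end{itemize}
The variance of a function is concave with respect to the probability measure. So at each point of the first segment, $\sigma_1$ is at most twice its value at the nearest endpoint, and $s<s_0$.

The image of the loop thus avoids $(q_0,s_0)$ and crosses the ray $\{q=q_0,\ s>s_0\}$ exactly once. It winds around $(q_0,s_0)$. Since the set of weights is convex, this point is attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HP}]
The first assertion follows from Theorem \ref{theo:range}, since $f(s,qs)$ is strictly decreasing in $s$. Moreover,
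$$h_t^+(\beta_q)=\frac{1+t/q}{\ell(q)}\geq\frac{q+t}{2\pi\sqrt q}\geq\frac{\sqrt t}\pi,$$
with equality throughout if and only if $q=t\leq3$.
\end{proof}

\section{Embedded disks}\label{sec4}

This section is devoted to the proof of Theorem \ref{theo:embedded}. We parametrize $\Sigma$ conformally, so that \eqref{eq:fb} holds. Near a boundary point, we also use the analytic extension of $\Sigma$ outside $\E_q$.

\begin{cl}\label{cl:twopiece}
The function $x$ has two nodal domains on $\Sigma$.
\end{cl}

\begin{proof}
It changes sign, since $x\not\equiv0$ and $\oint\beta x=0$. Suppose that $\{x>0\}$ has two components $D_1$ and $D_2$, the case of $\{x<0\}$ being the same. For $(P,P')\in D_1\times D_2$ we set
$$\xi=P-P',\qquad Z=\frac{x(P)\,x(P')}{|\xi|^2}.$$

We first check that $Z\to0$ when $(P,P')$ leaves the compact subsets of $D_1\times D_2$. This is clear unless $P$ and $P'$ tend to the same point $P_0$. In that case $x(P_0)=0$ and $\nabla x(P_0)=0$, for otherwise $\{x>0\}$ would be connected near $P_0$. Since $\Sigma$ is embedded, $P$ and $P'$ are joined by a path of length $O(|\xi|)$ in $\Sigma$. This path contains a zero of $x$. So $x(P)$ and $x(P')$ are $o(|\xi|)$.

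Hence $Z$ attains its maximum on a compact set. If $P\in\partial\Sigma$, the derivative of $\ln Z$ along the outward vector $AP$ is
$$1-\frac{2\langle\xi,AP\rangle}{|\xi|^2}=-\frac{\langle(A-I)\xi,\xi\rangle+1-\langle AP',P'\rangle}{|\xi|^2}.$$
It could vanish only if $P'\in\partial\Sigma$ and $w(P)=w(P')$, which would force $P=P'$. So it is negative, and all the maximum points are interior.

We now replace $x$ by $V=x+\eps|X|^2$ in the definition of $Z$. For small $\eps>0$, the new function $Z_\eps$ has an interior local maximum $(P,P')$ close to a maximum point of $Z$. Write $V$ and $V'$ for the values at $P$ and $P'$. The vectors
$$n=\nabla V(P)-\frac{2V\xi}{|\xi|^2},\qquad n'=\nabla V(P')+\frac{2V'\xi}{|\xi|^2}$$
are normal to $\Sigma$ at $P$ and $P'$. Their components orthogonal to $\xi$ agree, and
$$\langle n,\xi\rangle=-\langle n',\xi\rangle=\eps|\xi|^2-V-V'\neq0.$$
So the reflection $\mathcal R$ in $\xi^\perp$ maps $T_P\Sigma$ onto $T_{P'}\Sigma$.

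Let $(e_1,e_2)$ be an orthonormal basis of $T_P\Sigma$. Minimality and the first order conditions give
$$\Delta_P\ln Z_\eps=\frac{4\eps}V-\frac4{|\xi|^2},\qquad\Delta_{P'}\ln Z_\eps=\frac{4\eps}{V'}-\frac4{|\xi|^2}.$$
The mixed derivative of $\ln Z_\eps$ along $e_i$ at $P$ and $\mathcal Re_i$ at $P'$ is $2/|\xi|^2$. The second derivatives in the two directions $(e_i,\mathcal Re_i)$ therefore add up to $4\eps(1/V+1/V')>0$. This is a contradiction.
\end{proof}

By Lemma \ref{lem:nodal}, $x$ has no critical point and has two zeros on $\Sp^1$. Its harmonic conjugate $v$ satisfies $\partial_\theta v=\beta x$. So $v$ increases along the arc $\{x>0\}$ and decreases along the arc $\{x<0\}$. After a translation of $v$, the map $x+iv$ is thus a conformal diffeomorphism onto a domain
$$\Omega=\{|v|\leq v_0,\ x^-(v)\leq x\leq x^+(v)\},\qquad x^-\leq0\leq x^+.$$
We use $(x,v)$ as coordinates on $\Sigma$. Note that $w_v$ does not vanish.

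\begin{cl}\label{cl:sym}
After a rotation around the $x$-axis, the map $v\mapsto-v$ corresponds to the reflection $y\mapsto-y$, and $y>0$ for $v>0$. Moreover,
$$\Omega^+:=\Omega\cap\{v\geq0\}=\{x_-\leq x\leq x_+,\ 0\leq v\leq v_+(x)\},$$
and $\rho=|w|$ is strictly increasing with respect to $v$ on $\Omega^+$.
\end{cl}

\begin{proof}
Let $\mathcal C$ be the set of triples $(x,v,v')$ with $v\leq v'$ and $(x,v),(x,v')\in\Omega$. It retracts onto the triangle $\{x=0\}$, so it is contractible. Since $\Sigma$ is embedded, the function
$$\Xi=\frac{w(x,v')-w(x,v)}{v'-v},$$
extended by $w_v$ for $v=v'$, is continuous and does not vanish on $\mathcal C$. It thus has a continuous argument $\omega:\mathcal C\to\R$. We consider the compact set
$$\mathcal P=\left\{(x,v,v')\in\mathcal C\ ;\ \mathrm{Re}\left(\bar\Xi\,(w(x,v)+w(x,v'))\right)=0\right\}.$$
For $v<v'$, this condition says that the two points $P,P'$ of $\Sigma$ have the same $\rho$. In particular $\mathcal P$ contains the two boundary points with $x=0$.

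Let $R_\alpha$ be the reflection in the plane containing the $x$-axis and orthogonal to the direction $e^{i\alpha}$ of the $w$-plane. At a point of $\mathcal P$ we have $R_\omega P'=P$. If $P=P'$, then $R_\omega$ also preserves $T_P\Sigma$.

\step{1}{If $\omega_{|\mathcal P}$ has an extremum $\alpha$ at $(P,P')$, then $R_\alpha\Sigma=\Sigma$.}

Suppose not. By analyticity, $\Sigma$ and $R_\alpha\Sigma$ do not coincide near $P$. Let $\delta$ be given by Lemma \ref{lem:cross}. We claim that arbitrarily close to $P$ there is a path in $\Sigma$ which avoids the mirror of $R_\alpha$ and along which $\delta$ changes sign. For $P\neq P'$, this is Lemma \ref{lem:cross}.

For $P=P'$, the leading term of $\delta$ has degree $k\geq2$ and vanishes along the mirror. If $P$ is interior, it changes sign on each side of the mirror. If $P\in\partial\Sigma$, the mirror is tangent to the conormal $\eta$, and the boundary has tangent $T$ orthogonal to the mirror. Differentiating $\langle N,AX\rangle=0$ along $T$ gives $|AX|\,II(T,\eta)=\langle N,AT\rangle$. This value is the same for $\Sigma$ and $R_\alpha\Sigma$. Hence $k\geq3$, and the leading term changes sign in each quadrant. The claim follows.

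For every $\alpha'$ close to $\alpha$, this path still avoids the mirror of $R_{\alpha'}$ and meets $R_{\alpha'}\Sigma$. This gives a point of $\mathcal P$ close to $(P,P')$ whose chord is parallel to $e^{i\alpha'}$. By continuity $\omega=\alpha'$ at this point, and $\alpha$ is not an extremum.

\step{2}{Conclusion.}

A reflection $R_\alpha$ that preserves $\Sigma$ induces an isometry of $\Sigma$. This isometry preserves $x$, and it is not the identity because $\Sigma$ is not planar. So it is $v\mapsto-v$. It follows that there is only one such reflection, and we may assume that it is $y\mapsto-y$.

By Step 1, the maximum and the minimum of $\omega_{|\mathcal P}$ are both attained on the set of triples $(x,-v,v)$. This set is connected and $\Xi$ is real on it, so $\omega$ is constant there. Hence $\omega$ is constant on $\mathcal P$, and $\mathcal P$ contains no other triple.

This means that $(x,\rho)$ is injective on $\Omega^+$. Also $y\neq0$ for $v>0$, since $\Sigma$ is embedded. On $\partial\Sigma$, $\rho$ is a function of $x$, so the upper boundary arc of $\Omega^+$ is a graph over $x$. Finally, on each vertical segment $\rho$ is injective and maximal at the top.
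\end{proof}

It remains to prove that $q>3$. We assume that $q\leq3$. We call $\{v=0\}$ the \emph{base} of $\Omega^+$, and we set $B(x)=(x,v_+(x))$.

\step{1}{A comparison catenoid.}

Let $g(x)=z(x,0)$ and $g'=\sinh\psi$. If $\psi$ were constant, the harmonic function $z-g(x)$ would have zero Cauchy data on the base and $\Sigma$ would be planar. Changing the signs of $z$ and $x$ if necessary, we may assume that $\psi'$ has a positive maximum $\lambda$ on $[x_-,x_+]$, attained at some $x_*>x_-$. We set
$$\Psi(x)=\psi(x_*)+\lambda(x-x_*),\qquad R=\lambda^{-1}\cosh\Psi,\qquad d=R(x_*)-g(x_*),$$
$$F=R(x)^2-y^2-(z+d)^2.$$
Then $\{F=0\}$ is a catenoid. Since $\psi'\leq\lambda$, we have
\begin{equation}\label{eq:below}
g\leq R-d\ \text{ on }[x_-,x_+],\qquad g=R-d+O(|x-x_*|^3).
\end{equation}
On $\partial\E_q$, a direct computation gives
\begin{equation}\label{eq:robin}
\langle\nabla F,AX\rangle=qF-S(x),\qquad S=qR^2-2xRR'+1-x^2-qd^2.
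\end{equation}
The same identity holds for the composition of $F$ with any rotation around the $x$-axis. We have
$$S'=2\cosh^2\Psi\left(\frac{q-1}\lambda\tanh\Psi-2x\right),$$
and the last factor is strictly decreasing because $q\leq3$. Therefore
\begin{equation}\label{eq:quasi}
x_1<x_2<x_3,\quad S(x_1)\geq0,\quad S(x_3)\geq0\quad\Longrightarrow\quad S(x_2)>0.
\end{equation}
In particular $S$ vanishes on no interval. By \eqref{eq:robin}, $\Sigma$ is not contained in a rotated copy of the catenoid.

The function $F$ is even in $v$. By Lemma \ref{lem:cross} and \eqref{eq:below}, its leading term at $P_*=(x_*,0)$ is
\begin{equation}\label{eq:lead}
c\,\mathrm{Re}\,(x_*-x-iv)^k,\qquad c>0,\quad k\geq3,
\end{equation}
and $k$ is even if $x_*<x_+$. Thus $F_{vv}(P_*)=0$, which gives $z_{vv}=-y_v^2/R$ and $(\rho^2)_{vv}=2d\,y_v^2/R$ at $P_*$. By Claim \ref{cl:sym}, $(\rho^2)_{vv}\geq0$ along the base. Hence $d\geq0$.

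The function $\tau=1-x^2-q(R+d)^2$ is strictly concave on $\R$. Let $J$ be the interval $\{\tau\geq0\}$, and let $x_J$ be the maximum point of $\tau$. Then $x_JR'(x_J)\leq0$, so that
\begin{equation}\label{eq:J}
J\neq\emptyset\quad\Longrightarrow\quad S(x_J)>0.
\end{equation}
If $x\in J\cap[x_-,x_+]$, then $\rho\geq R+d$ and $F\leq0$ at $B(x)$.

\step{2}{\emph{(a)} Every component of $\{F<0\}$ in $\Omega^+$ contains a point $B(x)$ with $S(x)\geq0$ or $x\in J$. \emph{(b)} Every component of $\{F>0\}$ which avoids the base contains a point $B(x)$ with $S(x)\leq0$.}

Let $D$ be such a component. In case (a), if $D$ contains a point where $\rho\geq R+d$, it contains the vertical segment from this point up to $B(x)$, and $x\in J$. So we may assume that $\rho<R+d$ on $D$, which is automatic in case (b). By \eqref{eq:below}, the points of the base where $F<0$ have $\rho>R+d$. Hence $D$ avoids the base in both cases.

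We also have $\rho>|R-d|$ on $D$. Where $R\leq d$, this follows from $\rho>|g|\geq d-R$. Where $R>d$, a point with $\rho\leq R-d$ has $F\geq0$, and $F>0$ on the segment below it. Such a point is not in $D$.

It follows that $d>0$. Writing $z=\rho\cos\phi$ and $y=\rho\sin\phi$ with $\phi\in[0,\pi]$, we have on $D$
$$F=2d\rho\,(\cos\phi_0-\cos\phi)\quad\text{for some function }\phi_0(x,\rho)\in(0,\pi).$$
The segment from a point of $D$ down to the base contains a zero of $F$. Moreover $|F_v|\leq Cv$ and $v\leq Cy$ on $\Omega^+$. So $|F|\leq C\rho^2$ on $D$. Hence $F/\rho$ tends to $0$ at the points of $\bar D\setminus D$, and so does $\phi_0-\phi$.

Let $P\in D$ maximize $|\phi_0-\phi|$, and let $\alpha=(\phi_0-\phi)(P)$. The function
$$\tilde F=2d\rho\,(\cos\phi_0-\cos(\phi+\alpha))$$
is the composition of $F$ with a rotation. It vanishes at $P$. Near $P$ it is non negative in case (a) and non positive in case (b). By Lemma \ref{lem:cross}, $P$ is not an interior point, so $P=B(x)$ for some $x$. By \eqref{eq:robin}, the derivative of $\tilde F$ at $P$ along the outward vector $AX$ is $-S(x)$. This gives the required sign.

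\step{3}{Final argument.}

Starting from the part of the base on the left of $P_*$, the sectors of \eqref{eq:lead} in $\Omega^+$ have signs $+,-,+,\dots$ Let $O_1$ be the second one.

Assume first that $k\geq4$. There is then a third sector $I$, which is positive. If $x_*<x_+$, there is also a fourth sector $O_2$, which is negative.

The component of $\{F>0\}$ containing $I$ avoids the base. Otherwise an arc in this component from $P_*$ to the base would separate $O_1$ or $O_2$ from the upper boundary, against (a). By (b), the component contains a point $B(x_2)$ with $S(x_2)\leq0$. Since $F>0$ at this point, $x_2\notin J$.

An arc from $P_*$ to $B(x_2)$ in this component separates $\Omega^+$. Applying (a) to $O_1$ gives $x_1<x_2$ with $S(x_1)\geq0$ or $x_1\in J$. In the second case we replace $x_1$ by $x_J$, which is also less than $x_2$, and we use \eqref{eq:J}. If $x_*<x_+$, the sector $O_2$ gives in the same way $x_3>x_2$ with $S(x_3)\geq0$. If $x_*=x_+$, we take $x_3=x_+$, where $S=0$ by \eqref{eq:robin} and \eqref{eq:lead}. This contradicts \eqref{eq:quasi}.

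Assume now that $k=3$, so that $x_*=x_+$ and $S(x_+)=0$. Along the boundary near $P_*$ we have $x_+-x=O(v^2)$. Then \eqref{eq:lead} gives
$$F=O(v^4),\qquad F_x=3cv^2+O(v^3),\qquad F_v=O(v^3).$$
By \eqref{eq:robin}, $S<0$ immediately to the left of $x_+$.

On the other hand, (a) applied to $O_1$ gives $x_1<x_+$ with $S(x_1)\geq0$ or $x_1\in J$. In the second case $x_J<x_+$, because $\tau(x_+)=q(R-d)^2-q(R+d)^2\leq0$, and we replace $x_1$ by $x_J$. Again this contradicts \eqref{eq:quasi}. Theorem \ref{theo:embedded} is proved. \qed

\section{Proof of Proposition \ref{prop:immersed}}\label{sec5}

We restrict the functional \eqref{eq:functional} to the maps such that
$$x(\bar\zeta)=x(\zeta),\qquad w(\bar\zeta)=\overline{w(\zeta)},\qquad x(i\zeta)=-x(\zeta),\qquad w(i\zeta)=-iw(\zeta).$$
These conditions come from symmetries of the functional, so that the critical points of the restriction are critical. For every $q$, the triple cover $(0,q^{-1/2}\zeta^3)$ of the equatorial disk is a critical point, with weight $3/q$.

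The maps of the class close to the triple cover have boundary values $\big(\sin a,\ q^{-1/2}\cos a\ e^{i(3\theta+b)}\big)$, where
$$a=\sum_{j=2,6,10,\dots}a_j\cos j\theta,\qquad b=\sum_{j=4,8,12,\dots}b_j\sin j\theta.$$
In these coordinates the Hessian is
$$\pi\sum_j\Big(j-\frac3q\Big)a_j^2+\frac\pi q\sum_j(j-3)\,b_j^2.$$
At $q=\frac32$ its kernel is spanned by $a=\cos2\theta$, and the corresponding eigenvalue has a simple zero. By \cite{CR}, there are free boundary disks $X_\eps$ in $\E_{q(\eps)}$, converging to the triple cover, such that
$$q(\eps)\to\tfrac32,\qquad x=\eps\,\mathrm{Re}\,\zeta^2+o(\eps)\ \text{ in }\mathcal C^{1,1/2}.$$

Let $\eps\neq0$ be small. Then $X_\eps$ is not planar, since $y$ and $z$ are independent and $1,x$ are orthogonal to each other and to $y,z$.

The function $x$ has four simple zeros on $\Sp^1$. By Lemma \ref{lem:nodal}, $\partial x$ has exactly one zero in $\D$, which is simple. By symmetry this zero is the origin. So $X_\eps$ is an immersion on $\D\setminus\{0\}$.

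Conformality reads $\partial w\,\partial\bar w=-(\partial x)^2$, and the right-hand side vanishes exactly to order $2$ at the origin. The relation $w(i\zeta)=-iw(\zeta)$ implies $\partial w=O(\zeta^2)$. Hence $\partial\bar w(0)\neq0$, and $X_\eps$ is an immersion on the whole disk. \qed

\end{document}
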